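\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vJ}{\mathbf{J}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\bfpsi}{\boldsymbol{\psi}}
\newcommand{\bfxi}{\boldsymbol{\xi}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\D}{\,{\rm d}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ep}{\varepsilon}
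\newcommand{\Hm}{\mathcal{H}^1}
\newcommand{\En}{\mathcal{E}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\Dz}{\mathbb{D}^0_x}
\newcommand{\res}{\llcorner}

\title{Integral varifold solutions for planar two phase flows\\ of compressible Newtonian fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two compressible Newtonian fluids in two space dimensions, separated by a sharp interface with surface tension. The pressures are Lipschitz functions of the density, the bulk viscosities grow linearly with the density, and all coefficients may jump across the interface. For data of any size we construct global solutions, with no constraint on the divergence of the velocity. The momentum equation holds as an equality and the constitutive laws hold pointwise. At almost every time the interface is a finite union of closed Lipschitz curves with an \emph{integer} multiplicity, which is odd exactly on the boundary of the phases. No curvature bound is available. Integrality is deduced instead from the local balances of momentum and energy.
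\end{abstract}

\section{Introduction}

Two immiscible fluids fill the flat torus $\Omega=R^2/Z^2$. Let $\chi\in\{0,1\}$ be the indicator of the first fluid, $\vr$ the density and $\vu$ the velocity. The phases and the mass are carried by the flow:
\begin{equation}\label{i1}
\partial_t\chi+\vu\cdot\Grad\chi=0,\qquad \partial_t\vr+\Div(\vr\vu)=0 .
\end{equation}
Both fluids are barotropic and Newtonian, so the Cauchy stress is
\begin{equation}\label{i2}
\bT=\bS-p(\chi,\vr)\bI,\qquad \bS=2\mu(\chi)\Dz\vu+\eta(\chi,\vr)\Div\vu\,\bI ,
\end{equation}
where $\Dz\vu$ is the trace--free symmetric part of $\Grad\vu$. Here $p(\chi,\vr)=\chi p_1(\vr)+(1-\chi)p_2(\vr)$. The shear viscosity $\mu$ and the bulk viscosity $\eta$ are built in the same way from $\mu_i$ and $\eta_i(\vr)$. The interface $\Gamma(t)$, with unit tangent $\bfxi$, carries a tension $\kappa>0$. The momentum equation in both phases and the Young--Laplace condition on $\Gamma(t)$ are together equivalent to
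\begin{equation}\label{i3}
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)=\Div\bT+\kappa\,\Div\big(\bfxi\otimes\bfxi\ \Hm\res\Gamma(t)\big).
\end{equation}

\subsection{Varifold solutions}

Regular solutions of such problems are known for short times or near equilibria; see Denisova and Solonnikov \cite{DeSo}, and Zodji \cite{Zo} for the case without surface tension. For large data the energy controls the length of the interface but not its curvature. Approximate interfaces may therefore wrinkle or disperse.

For incompressible fluids, Plotnikov \cite{Pl1} and Abels \cite{Ab} obtained global solutions by describing the interface as a general varifold. See also Ambrose et al.\ \cite{ALNS} for planar Newtonian flow, and Fischer and Hensel \cite{FH} for weak--strong uniqueness. Rectifiability of the varifold is discussed in \cite{Ab} and obtained only under additional assumptions, the obstacle being the pressure. Integral varifolds have been constructed for a different model, in which the interface also moves by its mean curvature, so that the energy bounds the curvature in $L^2$. This is due to Liu, Sato and Tonegawa \cite{LST} for shear thickening fluids, and to Liu and Tonegawa \cite{LT} for planar Newtonian fluids.

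For compressible fluids, Plotnikov \cite{Pl2} treated a simplified Stokes model. The closest work to ours is that of Feireisl and Novotn\'y \cite{FN}, who include inertia and work in two and three dimensions. With surface tension they require a linear pressure and a dissipation potential that forces $\Div\vu$ to be bounded, which excludes the law \eqref{i2}. Their solutions satisfy a variational inequality in place of the momentum equation. The varifold is a general one, and its mass does not enter the energy.

We solve \eqref{i1}--\eqref{i3} globally in time, for pressures of at most linear growth and bulk viscosities of linear growth. To our knowledge this is the first large data existence theorem for compressible Newtonian fluids with inertia and a sharp capillary interface. It also appears to be the first construction of finite energy solutions with an integral varifold in which the flow has inertia and the interface has no dissipation of its own.

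The proof has three steps.
\begin{itemize}
\item The bulk viscosity bounds $\vr\log^2\vr$, which makes the whole bulk stress equi--integrable. A virial identity with a logarithmic kernel then bounds the flux of mechanical energy, including the flux along the interface (Section \ref{M}).
\item The momentum balance controls the tangential derivative of the length measure, up to an inertial term. The energy balance controls its time derivative. Together they force the number of sheets of the approximate interfaces to converge strongly (Section \ref{G}).
\item The limit capillary stress is then a singular measure. Hence it drops out of the effective viscous flux identity, provided that this identity is derived with Lipschitz test functions (Section \ref{L}).
\end{itemize}

Several tools are borrowed. Lemma \ref{Lconst} is a form of Allard's strong constancy lemma \cite{Al}, used in related blow--up arguments in \cite{DDG,DR}. The effective viscous flux method is that of Lions \cite{Li} and of Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. We combine it with Lipschitz truncation \cite{AF} in the manner of Conti, Dolzmann and M\"uller \cite{CDM}. Bulk viscosities growing with the density were exploited by Vaigant and Kazhikhov \cite{VK}. The virial identity is akin to the potential estimates of Plotnikov and Weigant \cite{PW}, and the logarithmic functional in Section \ref{SCD} to that of Crippa and De Lellis \cite{CD}.

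\section{Weak formulation}

We fix $T>0$ and put
\[
Q=(0,T)\times\Omega,\qquad \Phi(z)=(1+z)\log^2(1+z).
\]
Our conventions are $(\Grad\bfphi)_{ij}=\partial_j\varphi_i$ and $(\mathbf a\otimes\mathbf b)_{ij}=a_ib_j$. Integrable functions are identified with measures when convenient, and $\gamma_\#$ denotes the image of a measure under a map $\gamma$.

\subsection{Varifolds}

Let $\Gamma$ be a finite union of closed Lipschitz curves, which may touch or overlap. It has a unit tangent $\bfxi$ at $\Hm$--a.a.\ points. An integrable multiplicity $\theta$ on $\Gamma$ defines a rectifiable varifold, with mass $\sigma=\theta\Hm\res\Gamma$ and first variation $\bfphi\mapsto\int\bfxi\otimes\bfxi:\Grad\bfphi\D\sigma$. The varifold is \emph{integral} if $\theta$ takes values in $\{1,2,\dots\}$.

Approximate interfaces will be Lipschitz maps $\gamma:\Sigma\to\Omega$, where $\Sigma$ is a disjoint union of $I$ circles with parameter $\alpha$. We set $\bfxi=\partial_\alpha\gamma/|\partial_\alpha\gamma|$, with $\bfxi=0$ where $\partial_\alpha\gamma=0$. The \emph{length measure} and the \emph{capillary tensor} of $\gamma$ are
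\begin{equation}\label{w1}
\sigma=\gamma_\#\big(|\partial_\alpha\gamma|\D\alpha\big),\qquad \bK=\gamma_\#\big(\bfxi\otimes\bfxi\,|\partial_\alpha\gamma|\D\alpha\big).
\end{equation}
An integer valued $w\in L^1(\Omega)$ is an \emph{index} of $\gamma$ if
\begin{equation}\label{w2}
\int_\Omega w\,\Div\bfphi\dx=\int_\Sigma\det\big(\bfphi(\gamma),\partial_\alpha\gamma\big)\D\alpha\quad\mbox{for all }\bfphi\in C^1(\Omega;R^2).
\end{equation}
In this case $|\Grad w|\le\sigma$. By the area formula, the increment of $w$ along almost every segment of a given direction is the signed number of its crossings with $\gamma$.

\subsection{Total energy}

The pressure potential is $P(\chi,\vr)=\vr\int_1^\vr p(\chi,z)z^{-2}\D z$. The energy counts every sheet of the interface:
\[
E=\int_\Omega\Big(\frac12\vr|\vu|^2+P(\chi,\vr)\Big)\dx+\kappa\int_\Gamma\theta\D\Hm .
\]
We write $E_0$ for its value on the initial data, with $\Gamma$ the initial phase boundary and $\theta=1$.

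\subsection{Integral varifold solutions}

\begin{Definition}[{\bf integral varifold solution}]\label{D}
We call $[\chi,\vr,\vu,\Gamma,\theta]$ an \emph{integral varifold solution} of \eqref{i1}--\eqref{i3} with data $[\chi_0,\vr_0,\vm_0]$ if it has the following properties. In \eqref{d1} and \eqref{d2}, the values at $t=0$ are given by the data.
\begin{itemize}
\item {\bf Regularity class.} We have $\chi\in\{0,1\}$, $\vr\ge0$, and
\begin{gather*}
\chi\in C([0,T];L^1(\Omega))\cap BV(Q),\qquad \vr,\ \vr\vu\in C_{\rm weak}([0,T];L^1(\Omega)),\\
\Phi(\vr),\ \vr|\vu|^2\in L^\infty(0,T;L^1(\Omega)),\quad \vu\in L^2(0,T;W^{1,2}(\Omega)),\quad \sqrt\vr\,\Div\vu\in L^2(Q).
\end{gather*}
\item {\bf Interface.} For a.a.\ $t$, the set $\Gamma(t)$ is a finite union of closed Lipschitz curves, and $\theta(t,\cdot)$ takes values in $\{1,2,\dots\}$. The measures $\sigma(t)=\theta\Hm\res\Gamma(t)$ belong to $L^\infty_{\rm weak-(*)}(0,T;\mathcal M^+(\Omega))$. Up to an $\Hm$--null set, the reduced boundary of the phases is
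\begin{equation}\label{d0}
\partial^*\{\chi(t,\cdot)=1\}=\{x\in\Gamma(t)\ |\ \theta(t,x)\mbox{ is odd}\}.
\end{equation}
\item {\bf Transport and mass conservation.} Let $b=\chi b_1(\vr)+(1-\chi)b_2(\vr)$, where $b_i\in C^1[0,\infty)$ have bounded derivatives. For a.a.\ $\tau$ and all $\varphi\in C^1(\Ov Q)$,
\begin{equation}\label{d1}
\Big[\int_\Omega b\varphi\dx\Big]_{t=0}^{t=\tau}=\int_0^\tau\!\!\int_\Omega\Big(b\,\partial_t\varphi+b\,\vu\cdot\Grad\varphi+(b-\vr\,\partial_\vr b)\Div\vu\,\varphi\Big)\dx\dt .
\end{equation}
\item {\bf Momentum balance.} With $\bT$ given by \eqref{i2}, for all $\tau$ and all $\bfphi\in C^1(\Ov Q;R^2)$,
\begin{equation}\label{d2}
\begin{split}
\Big[\int_\Omega\vr\vu\cdot\bfphi\dx\Big]_{t=0}^{t=\tau}&=\int_0^\tau\!\!\int_\Omega\Big(\vr\vu\cdot\partial_t\bfphi+(\vr\vu\otimes\vu-\bT):\Grad\bfphi\Big)\dx\dt\\
&\quad-\kappa\int_0^\tau\!\!\int_{\Gamma(t)}\theta\,\bfxi\otimes\bfxi:\Grad\bfphi\D\Hm\dt .
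\end{split}
\end{equation}
\item {\bf Energy inequality.} For a.a.\ $\tau$,
\begin{equation}\label{d3}
E(\tau)+\int_0^\tau\!\!\int_\Omega\bS:\Grad\vu\dx\dt\le E_0 .
\end{equation}
\end{itemize}
\end{Definition}

The choices $b=\chi$ and $b=\vr$ in \eqref{d1} give \eqref{i1}. Where $\theta=1$, the last term of \eqref{d2} is the curvature force of the true phase boundary. Higher multiplicity describes collapsed films, each with tension $2\kappa$.

The compatibility condition of \cite{Ab,FN} follows from \eqref{d0}. On the reduced boundary, give the outer normal the weight $(\theta+1)/2$ and the inner normal the weight $(\theta-1)/2$. Elsewhere, give both normals the weight $\theta/2$.

\section{Hypotheses and main results}

We assume that $\kappa,\mu_1,\mu_2>0$ and that, for $i=1,2$,
\begin{equation}\label{H1}
p_i,\ \eta_i\ \mbox{ are Lipschitz on }[0,\infty),\qquad p_i(0)=0,\qquad \eta_i(\vr)\ge\underline\eta\,\vr\ \mbox{ for some }\underline\eta>0 .
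\end{equation}
The model case is a pair of isothermal gases, $p_i=a_i\vr$, with $\eta_i=\eta_i^0+\eta_i^1\vr$, $\eta_i^0\ge0$, $\eta_i^1>0$. The pressures need not be monotone, and no relation between the two fluids is required. The initial data satisfy
\begin{equation}\label{H2}
\begin{gathered}
\chi_0=1_{\mathcal O_0},\quad\mathcal O_0\subset\Omega\ \mbox{ an open Lipschitz set bounded by $I$ closed curves},\\
\vr_0\ge0,\quad\int_\Omega\vr_0\dx>0,\quad \vm_0=0\mbox{ on }\{\vr_0=0\},\quad\Phi(\vr_0)+\frac{|\vm_0|^2}{\vr_0}\in L^1(\Omega).
\end{gathered}
\end{equation}

\begin{Theorem}[{\bf Global existence}]\label{T1}
Assume \eqref{H1} and \eqref{H2}. For every $T>0$, the problem \eqref{i1}--\eqref{i3} has an integral varifold solution in the sense of Definition \ref{D}. For a.a.\ $t$, the set $\Gamma(t)$ is the union of at most $I$ closed curves. Moreover, $\sigma\in L^2(0,T;W^{-1,2}(\Omega))$.
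\end{Theorem}

The geometric part of the proof does not use the constitutive laws, and we state it separately.

\begin{Theorem}[{\bf Compactness of moving interfaces}]\label{T2}
Let $\gamma_n(t,\cdot):\Sigma\to\Omega$ be Lipschitz curves, measurable in $t\in(0,T)$, with lengths bounded uniformly in $n$ and $t$. Let $\sigma_n$, $\bK_n$ be given by \eqref{w1}, and suppose that
\begin{equation}\label{bal}
\partial_t\vm_n+\Div\bG_n=\kappa\,\Div\bK_n,\qquad \partial_t(k_n+\kappa\sigma_n)+\Div\vJ_n=f_n\qquad\mbox{in }\mathcal D'(Q).
\end{equation}
Assume further that:
\begin{itemize}
\item[\rm(a)] $\vm_n$, $\bG_n$ and $k_n\ge0$ are bounded and equi--integrable in $L^1(Q)$, and $k_n(t)\to k(t)$ weakly in $L^1(\Omega)$ for a.a.\ $t$;
\item[\rm(b)] $\vJ_n$ and $f_n$ are bounded in $\mathcal M(Q)$;
\item[\rm(c)] $\gamma_n(t,\cdot)$ has an index $w_n(t,\cdot)$, and the functions $\chi_n=w_n\bmod2$ are bounded in $BV(Q)$ and converge to $\chi$ in $C([0,T];L^1(\Omega))$.
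\end{itemize}
Then, along a subsequence,
\[
\sigma_n(t)\to\sigma(t)=\theta\Hm\res\Gamma(t)\ \mbox{ for a.a.\ }t,\qquad \bK_n\to\bfxi\otimes\bfxi\,\sigma(t)\dt,
\]
weakly-(*) as measures. Here $\Gamma(t)$ is a union of at most $I$ closed Lipschitz curves, $\theta$ takes values in $\{1,2,\dots\}$, and \eqref{d0} holds.
\end{Theorem}

For positive bulk viscosities, hypothesis \eqref{H1} only restricts the behavior at large densities. For instance, $p_i$ may be a power law with exponent above one, and $\eta_i$ a positive constant, below any prescribed density. The growth at infinity is, however, essential to our argument. For a superlinear power law, $n$ discs of radius $1/n$ in Laplace equilibrium have bounded energy, while their pressure concentrates and their length measures may converge to a diffuse measure.

We do not treat superlinear pressures, constant bulk viscosity, or three dimensions. In particular, Theorem \ref{T1} does not contain the results of \cite{FN}, which concern a different class of fluids. We also do not claim that $\theta=1$.

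\section{Basic approximation scheme}\label{B}

Let $0<\delta<1$. By mollification and by inscribing polygons, we choose smooth $\vr_{0,\delta}>0$, smooth $\vu_{0,\delta}$, and open sets $\mathcal O_{0,\delta}$ bounded by $I$ closed polygons, such that, as $\delta\to0$,
\begin{equation}\label{data}
\begin{gathered}
\vr_{0,\delta}\to\vr_0,\quad 1_{\mathcal O_{0,\delta}}\to\chi_0\ \mbox{ in }L^1(\Omega),\qquad\sqrt{\vr_{0,\delta}}\,\vu_{0,\delta}\to\vm_0/\sqrt{\vr_0}\ \mbox{ in }L^2(\Omega),\\
\Hm(\partial\mathcal O_{0,\delta})\to\Hm(\partial\mathcal O_0),\qquad\int_\Omega\Phi(\vr_{0,\delta})\dx\le C .
\end{gathered}
\end{equation}
We consider only small $\delta$. The letter $C$ denotes constants that depend on the data, the constitutive laws and $T$, but not on the approximation parameters.

\subsection{Polygonal interfaces}

We keep the interface polygonal. In this way its capillary tensor enters the momentum equation without any smoothing, as Theorem \ref{T2} requires.

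Let $\gamma(0,\cdot):\Sigma\to\Omega$ be a positively oriented parametrization of $\partial\mathcal O_{0,\delta}$ that is affine between the nodes of a partition $\mathcal P_0$ of $\Sigma$. Affinity always refers to a lift to $R^2$. Fix an integer $M$ and set $t_l=lT/M$. Let $\mathcal P_l$ arise from $\mathcal P_{l-1}$ by dividing each arc into $M$ equal parts.

Given a velocity $\vu$ that is continuous in $t$ and smooth in $x$, we continue $\gamma$ to $[t_{l-1},t_l]$, $l=1,\dots,M$, by the rule
\begin{equation}\label{b1}
\gamma(t,\cdot)\mbox{ is affine between the nodes of }\mathcal P_l,\qquad\partial_t\gamma=\vu(t,\gamma)\mbox{ at these nodes}.
\end{equation}
If $x^-$ and $x^+$ denote the endpoints of an edge, then
\begin{equation}\label{b2}
\langle\bK;\Grad\bfphi\rangle=\int_\Sigma\bfxi\cdot\partial_\alpha\big(\bfphi(\gamma)\big)\D\alpha=\sum_{\rm edges}\bfxi\cdot\big(\bfphi(x^+)-\bfphi(x^-)\big).
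\end{equation}
We use the last expression to define the left--hand side for continuous $\bfphi$. It depends continuously on the vertices, even when an edge degenerates.

The polygon may intersect itself. To define the phases, let $w$ be given by
\begin{equation}\label{b3}
w(0,\cdot)=1_{\mathcal O_{0,\delta}},\qquad\partial_tw=\gamma_\#\big(\det(\partial_t\gamma,\partial_\alpha\gamma)\D\alpha\big),
\end{equation}
and put $\chi=w\bmod2\in\{0,1\}$. By the area formula for $(t,\alpha)\mapsto\gamma(t,\alpha)$, the function $w$ is integer valued. It is an index of $\gamma(t,\cdot)$. Indeed, \eqref{w2} holds at $t=0$, and an integration by parts in $\alpha$ shows that both sides have the time derivative $\int_\Sigma\Div\bfphi(\gamma)\det(\partial_t\gamma,\partial_\alpha\gamma)\D\alpha$.

The density solves
\begin{equation}\label{b4}
\partial_t\vr+\Div(\vr\vu)=\delta\Delta_x\vr,\qquad\vr(0,\cdot)=\vr_{0,\delta}.
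\end{equation}
Let $X_N$ be the space of vector valued trigonometric polynomials of degree at most $N$, and $\Pi_N$ the orthogonal projection onto it. We look for $\vu\in C([0,T];X_N)$ with $\vu(0)=\Pi_N\vu_{0,\delta}$ such that, for all $\bfphi\in X_N$,
\begin{equation}\label{b5}
\frac{\rm d}{{\rm d}t}\int_\Omega\vm\cdot\bfphi\dx=\int_\Omega\bG:\Grad\bfphi\dx-\kappa\langle\bK;\Grad\bfphi\rangle .
\end{equation}
Here $\bT$ is given by \eqref{i2}, and
\begin{equation}\label{b6}
\vm=\vr\vu,\qquad\bG=\vu\otimes(\vr\vu-\delta\Grad\vr)-\bT-\bW,\qquad\bW=\delta|\Grad\vu|^2\Grad\vu .
\end{equation}

The density is bounded away from zero in terms of $\vu$. The density, the vertices, and $\chi\in C([0,T];L^1(\Omega))$ depend continuously on $\vu$. For $\chi$ this holds because $w$ depends continuously on $\vu$ as a distribution and is bounded in $BV(\Omega)$. Schauder's theorem therefore gives a local solution of \eqref{b5}, as in \cite[Section 2]{FNP}. The estimates below extend it to $[0,T]$.

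\subsection{Energy estimates}

By \eqref{b1} and \eqref{b2}, the time derivative of the length $\sigma(\Omega)$ is $\langle\bK;\Grad\vu\rangle$. Testing \eqref{b5} with $\vu$ and writing $k=\frac12\vr|\vu|^2$, we get
\begin{equation}\label{b7}
\frac{\rm d}{{\rm d}t}\Big(\int_\Omega k\dx+\kappa\sigma(\Omega)\Big)+\int_\Omega\big(\bS:\Grad\vu+\delta|\Grad\vu|^4\big)\dx=\int_\Omega p\,\Div\vu\dx .
\end{equation}
On the two--dimensional torus, $2\int_\Omega|\Dz\vu|^2\dx=\int_\Omega|\Grad\vu|^2\dx$. By \eqref{H1},
\[
|p\,\Div\vu|\le\tfrac12\eta|\Div\vu|^2+C\vr,
\]
and the total mass is conserved. Hence \eqref{b7} bounds the kinetic energy, the length and the dissipation.

Next, $\Phi''(z)\ge2/(1+z)$ and $0\le z\Phi'(z)-\Phi(z)\le2z\log(1+z)$. So \eqref{b4} gives
\[
\frac{\rm d}{{\rm d}t}\int_\Omega\Phi(\vr)\dx+2\delta\int_\Omega\frac{|\Grad\vr|^2}{1+\vr}\dx\le2\Big(\int_\Omega\Phi(\vr)\dx\Big)^{1/2}\Big(\int_\Omega\vr|\Div\vu|^2\dx\Big)^{1/2},
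\]
which bounds $\int_\Omega\Phi(\vr)\dx$.

For every $c>0$,
\begin{equation}\label{Y}
zy^2\le C(c)\big(\Phi(z)+e^{cy}\big)\quad\mbox{for }y,z\ge0,
\end{equation}
as one sees by distinguishing whether $cy\le2\log(1+z)$. Combining \eqref{Y} with Trudinger's inequality gives the first of the bounds
\begin{equation}\label{Tr}
\int_\Omega\vr|v|^4\dx\le C\|v\|^4_{W^{1,2}(\Omega)},\qquad\int_{\{\vr>R\}}\vr\dx\le\frac C{\log^2R}\quad(R\ge2).
\end{equation}
The second is immediate. Both hold uniformly in $t$.

Let $\langle\vu\rangle$ be the mean of $\vu$. By \eqref{Tr},
\[
|\langle\vu\rangle|\int_\Omega\vr\dx\le\int_\Omega\vr\big(|\vu|+|\vu-\langle\vu\rangle|\big)\dx\le C\big(1+\|\Grad\vu\|_{L^2(\Omega)}\big).
\]
Altogether, for $N$ large and all $M$,
\begin{equation}\label{E1}
\begin{gathered}
\sup_{t}\Big(\int_\Omega\big(\vr|\vu|^2+\Phi(\vr)\big)\dx+\sigma(\Omega)\Big)\le C,\\
\int_Q\Big(|\vu|^2+|\Grad\vu|^2+\vr|\Div\vu|^2+\delta|\Grad\vu|^4+\delta|\Grad\sqrt{1+\vr}|^2\Big)\dx\dt\le C .
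\end{gathered}
\end{equation}
Since $\int_\Omega\vr|\vu|^3\dx\le\|\sqrt\vr\,\vu\|_{L^2}\|\sqrt\vr\,|\vu|^2\|_{L^2}$, it follows that
\begin{equation}\label{E2}
\int_Q\vr|\vu|^3\dx\dt\le C,\qquad\|\vu\|_{L^4(0,T;L^\infty(\Omega))}\le C\delta^{-1/4},\qquad\|\bW\|_{L^{4/3}(Q)}\le C\delta^{1/4}.
\end{equation}

\subsection{Limit $N\to\infty$}

Let $\delta$ and $M$ be fixed. For $|r|\ge2$,
\[
\frac{\rm d}{{\rm d}t}\int_\Omega\vr_N^r\dx+4\delta\frac{r-1}r\int_\Omega|\Grad\vr_N^{r/2}|^2\dx=(1-r)\int_\Omega\vr_N^r\,\Div\vu_N\dx .
\]
The divergence is bounded in $L^4(Q)$, and $4$ exceeds the critical parabolic exponent $2$. Moser's iteration with $r\to\pm\infty$ therefore bounds $\vr_N$ and $1/\vr_N$ in $L^\infty(Q)$, independently of $N$. Multiplying \eqref{b4} by $\Delta_x\vr_N$ and using \eqref{E2}, we then bound $\vr_N$ in $L^2(0,T;W^{2,2})\cap W^{1,2}(0,T;L^2)$. Along a subsequence,
\[
\vr_N\to\vr\ \mbox{ in }L^2(0,T;W^{1,2}(\Omega)),\qquad\vu_N\to\vu\ \mbox{ weakly in }L^4(0,T;W^{1,4}(\Omega)).
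\]

By \eqref{b5}, $\partial_t\Pi_N\vm_N$ is bounded in $L^{4/3}(0,T;W^{-3,2})$. The Aubin--Lions lemma gives
\[
\int_Q\vr_N|\vu_N|^2\dx\dt=\int_Q\Pi_N\vm_N\cdot\vu_N\dx\dt\to\int_Q\vr|\vu|^2\dx\dt .
\]
Thus $\vu_N\to\vu$ in $L^2(Q)$ and, by interpolation, in $L^2(0,T;C(\Omega))$. The finitely many vertices converge uniformly, and their velocities converge in $L^2(0,T)$. So the limit polygon satisfies \eqref{b1}. The indices $w_N$ are bounded in $BV(Q)$. Hence $w_N\to w$ and $\chi_N\to\chi$ in $L^1(Q)$, and the limit satisfies \eqref{w2} and \eqref{b3}.

We obtain a solution of \eqref{b4} and of
\begin{equation}\label{b8}
\partial_t\vm+\Div\bG=\kappa\,\Div\bK\quad\mbox{in }L^{4/3}\big(0,T;W^{1,4}(\Omega)^*\big),\qquad\vm(0,\cdot)=\vr_{0,\delta}\vu_{0,\delta}.
\end{equation}
From now on, $\bW$ in the definition of $\bG$ denotes the weak limit of $\bW_N$, which we need not identify. The bounds \eqref{Tr}--\eqref{E2} persist, and for a.a.\ $\tau$,
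\begin{equation}\label{b9}
\Big[\int_\Omega k\dx+\kappa\sigma(\Omega)\Big]_{t=0}^{t=\tau}+\int_0^\tau\!\!\int_\Omega\bS:\Grad\vu\dx\dt\le\int_0^\tau\!\!\int_\Omega p\,\Div\vu\dx\dt .
\end{equation}

It remains to choose $M$. At time $t_{l-1}$, every edge of $\mathcal P_l$ has length at most $C/M$. Up to time $t_l$ it grows by at most $2\int_{t_{l-1}}^{t_l}\|\vu\|_{L^\infty}\dt$. So all edges are shorter than $h=C\delta^{-1/4}M^{-3/4}$. By Morrey's inequality, $|\partial_t\gamma-\vu(t,\gamma)|\le Ch^{1/2}\|\Grad\vu\|_{L^4(\Omega)}$. We fix $M=M(\delta)$ so large that
\begin{equation}\label{b10}
\int_0^T\!\!\int_\Sigma|\partial_t\gamma-\vu(t,\gamma)|\,|\partial_\alpha\gamma|\D\alpha\dt\le\delta .
\end{equation}

By \eqref{w2} and \eqref{b3},
\[
\partial_tw+\vu\cdot\Grad w=\gamma_\#\big(\det(\partial_t\gamma-\vu(t,\gamma),\partial_\alpha\gamma)\D\alpha\big).
\]
Since $w\in BV(Q)$ is integer valued, the chain rule \cite[Theorem 3.96]{AFP} gives $\nabla_{t,x}\chi=\vartheta\,\nabla_{t,x}w$ with $|\vartheta|\le1$. Consequently,
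\begin{equation}\label{b11}
\begin{gathered}
\big\|\partial_t\chi+\Div(\chi\vu)-\chi\,\Div\vu\big\|_{\mathcal M(Q)}\le\delta,\qquad|\Grad\chi|\le\sigma,\\
\|\partial_t\chi\|_{\mathcal M(Q)}\le\delta+\int_0^T\!\!\int_\Omega|\vu|\D\sigma\dt .
\end{gathered}
\end{equation}

\section{Motion of the interface}\label{M}

In this section we derive the second equation in \eqref{bal} for the solutions just constructed, and bound its flux independently of $\delta$.

\subsection{Local energy balance}

\begin{Lemma}\label{Lloc}
The measure $\En=k+\kappa\sigma$ satisfies $\partial_t\En+\Div\vJ=f$ in $\mathcal D'(Q)$, where
\begin{gather*}
f=-(\bT+\bW):\Grad\vu,\\
\vJ=\tfrac12|\vu|^2(\vr\vu-\delta\Grad\vr)-(\bT+\bW)^\top\vu+\kappa\,\gamma_\#\Big(\big(\partial_t\gamma-(\bfxi\cdot\partial_t\gamma)\bfxi\big)|\partial_\alpha\gamma|\D\alpha\Big).
\end{gather*}
Moreover,
\begin{equation}\label{m1}
\|f\|_{L^1(Q)}\le C,\qquad\|\vJ\|_{\mathcal M(Q)}\le C+\kappa\int_0^T\!\!\int_\Omega|\vu|\D\sigma\dt .
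\end{equation}
\end{Lemma}

\begin{proof}
Let a tilde denote a shift in time. Then
\[
2(\tilde k-k)=(\tilde\vm-\vm)\cdot(\tilde\vu+\vu)-(\tilde\vr-\vr)\,\vu\cdot\tilde\vu .
\]
Multiply by $\phi\in C_c^\infty(Q)$, divide by the shift, and let the shift tend to zero. This is justified by \eqref{b8} and by $\partial_t\vr,|\vu|^2\in L^2(Q)$. We obtain
\[
-\int_Qk\,\partial_t\phi\dx\dt=\int_0^T\langle\partial_t\vm;\phi\vu\rangle\dt-\frac12\int_Q\phi|\vu|^2\partial_t\vr\dx\dt .
\]
Inserting \eqref{b4} and \eqref{b8} gives the bulk terms of the lemma, together with $-\kappa\int_0^T\langle\bK;\Grad(\phi\vu)\rangle\dt$.

The functions $(\phi\vu)(\gamma)$ and $\phi(\gamma)\partial_t\gamma$ agree at the nodes. So \eqref{b2} gives
\[
\langle\bK;\Grad(\phi\vu)\rangle=\int_\Sigma\bfxi\cdot\partial_\alpha\big(\phi(\gamma)\partial_t\gamma\big)\D\alpha .
\]
Since $\partial_t|\partial_\alpha\gamma|=\bfxi\cdot\partial_\alpha\partial_t\gamma$ a.e., it follows that
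\[
\frac{\rm d}{{\rm d}t}\langle\sigma;\phi\rangle=\langle\bK;\Grad(\phi\vu)\rangle+\int_\Sigma\Big(\partial_t\phi+\Grad\phi\cdot\big(\partial_t\gamma-(\bfxi\cdot\partial_t\gamma)\bfxi\big)\Big)|\partial_\alpha\gamma|\D\alpha .
\]
Adding $\kappa$ times this identity proves the balance.

The bounds \eqref{m1} follow from \eqref{E1}, \eqref{E2}, \eqref{b10} and the inequality
\[
|\bT|\le C\big(|\Grad\vu|+\vr|\Div\vu|+\vr\big).
\]
In the terms containing $\delta$, the powers of $\delta$ cancel:
\begin{gather*}
\|\bW\|_{L^{4/3}(Q)}\|\vu\|_{L^4(0,T;W^{1,4})}\le C,\\
\delta\int_Q|\vu|^2|\Grad\vr|\dx\dt\le C\delta\|\vu\|^2_{L^4(0,T;L^\infty)}\|\Grad\sqrt{1+\vr}\|_{L^2(Q)}\le C.\qedhere
\end{gather*}
\end{proof}

\subsection{Virial estimate}

\begin{Proposition}\label{Pvir}
Uniformly in $\delta$,
\[
\int_0^T\|\sigma\|^2_{W^{-1,2}(\Omega)}\dt+\int_0^T\!\!\int_\Omega|\vu|\D\sigma\dt+\|\vJ\|_{\mathcal M(Q)}+\|\chi\|_{BV(Q)}\le C .
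\]
\end{Proposition}

\begin{proof}
Fix $\zeta\in C_c^\infty(B_{1/2})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/4}$. For $0\le\ep\le\frac12$, define on the torus
\[
g_\ep(x)=\zeta(x)\log\frac1{\sqrt{|x|^2+\ep^2}},\qquad\va_\ep(x)=x\,g_\ep(x),\qquad g=1+g_0 .
\]
Then $0\le g_\ep\nearrow g_0$ as $\ep\to0$, and $|\va_\ep|+|\Grad\va_\ep-g_\ep\bI|\le C$.

By \eqref{Y}, $g^2*(1+\vr)\le C$. We also have $|\bG|\le C\sqrt{1+\vr}\,G+|\bW|$, where
\[
G=\sqrt\vr\,\big(1+|\vu|^2+|\Div\vu|\big)+|\Grad\vu|+\delta|\vu||\Grad\sqrt{1+\vr}|.
\]
By \eqref{Tr}--\eqref{E2}, $G$ is bounded in $L^1(0,T;L^2(\Omega))$. H\"older's inequality thus gives
\begin{equation}\label{m2}
\big\|g*|\vm|\big\|_{L^\infty(Q)}\le C,\qquad\int_0^T\big\|g*|\bG|\big\|_{L^\infty(\Omega)}\dt\le C .
\end{equation}

For $\ep>0$, the function $\va_\ep*\En$ is smooth in $x$ and absolutely continuous in $t$, by Lemma \ref{Lloc}. Testing \eqref{b8} with it yields
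\[
\frac{\rm d}{{\rm d}t}\int_\Omega\vm\cdot(\va_\ep*\En)\dx=\big\langle\bG-\kappa\bK;\Grad\va_\ep*\En\big\rangle+\int_\Omega\vm\cdot\big(\va_\ep*f-\Grad\va_\ep*\vJ\big)\dx .
\]
The quantity differentiated on the left is bounded, and so is $\En(t)(\Omega)$. Since ${\rm tr}\,\bK=\sigma$ and $\En\ge\kappa\sigma$,
\[
\langle\bK;\Grad\va_\ep*\En\rangle\ge\kappa\langle\sigma;g_\ep*\sigma\rangle-C .
\]
In the remaining terms we move the convolution onto $\bG$ or $\vm$ and use \eqref{m1} and \eqref{m2}. Integrating in time and letting $\ep\to0$, we find
\[
\int_0^T\langle\sigma;g*\sigma\rangle\dt\le C(1+U),\qquad U=\int_0^T\!\!\int_\Omega|\vu|\D\sigma\dt .
\]
Note that $U$ is finite, by \eqref{E2}.

The Green function of $1-\Delta_x$ on $\Omega$ is bounded by $Cg$. Hence $\int_0^T\|\sigma\|^2_{W^{-1,2}}\dt\le C(1+U)$. On the other hand,
\[
U\le\|\vu\|_{L^2(0,T;W^{1,2})}\|\sigma\|_{L^2(0,T;W^{-1,2})}\le C(1+U)^{1/2}.
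\]
So $U\le C$. The other bounds follow from \eqref{m1} and \eqref{b11}.
\end{proof}

\section{Compactness of moving interfaces}\label{G}

We now prove Theorem \ref{T2}. We write $S=[-\frac12,\frac12]^2$ and fix $\zeta\in C_c^\infty(-1,1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-\frac12,\frac12]$.

\begin{Lemma}[{\bf constancy}]\label{Lconst}
Let $\lambda_j\ge0$ be measures of bounded mass on the cube $(-1,1)^3$, with coordinates $(s,y_1,y_2)$. Suppose that both $\partial_s\lambda_j$ and $\partial_{y_1}\lambda_j$ have the form ${\rm div}_{s,y}X_j+b_j$, where $X_j$ and $b_j$ are measures whose masses tend to zero. Let $N_j$ be the projection of $\zeta(y_2)\lambda_j$ to the $(s,y_1)$--plane. Then a subsequence of $N_j$ converges weakly-(*) to a constant $c$, and $|N_j-c|(S)\to0$.
\end{Lemma}

\begin{proof}
Integration against $\zeta(y_2)$ gives $\nabla N_j={\rm div}\,\tilde X_j+\tilde b_j$ on $(-1,1)^2$, where the masses of $\tilde X_j$ and $\tilde b_j$ tend to zero. So a subsequence has a constant weak limit $c\ge0$.

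Let $\psi$ be a cut--off function with $0\le\psi\le1$ and $\psi=1$ near $S$, and set $v_j=\psi(N_j-c)$. The total variation is lower semicontinuous under mollification, so we may assume that all objects are smooth. Then
\[
\nabla v_j={\rm div}(\psi\tilde X_j)+d_j,\qquad d_j=\psi\tilde b_j-\tilde X_j\nabla\psi+(N_j-c)\nabla\psi ,
\]
and therefore
\[
v_j=\Delta^{-1}{\rm div}\,{\rm div}(\psi\tilde X_j)+\Delta^{-1}{\rm div}\,d_j .
\]
The first term tends to zero in measure, by the weak type $(1,1)$ estimate for Calder\'on--Zygmund operators. The $d_j$ are bounded in $L^1$, have a common compact support, and tend to zero as distributions. Convolution with $x/|x|^2$ is compact on such families, so the second term tends to zero in $L^1_{\rm loc}$.

Thus $v_j\to0$ in measure. Since $v_j\ge-c$, the negative parts tend to zero in $L^1$. Since also $\int v_j\to0$, we conclude that $v_j\to0$ in $L^1$.
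\end{proof}

\subsection{The limit objects}

Put $\En_n=k_n+\kappa\sigma_n$. For $\phi\in C^1(\Omega)$, the functions $t\mapsto\langle\En_n(t);\phi\rangle$ are bounded in $BV(0,T)$. By Helly's theorem and (a), there is a subsequence with $\sigma_n(t)\to\sigma(t)$ weakly-(*) for a.a.\ $t$. We also write $\sigma$ for the measure $\sigma(t)\dt$ on $Q$, and we set $\En=k+\kappa\sigma$.

Fix such a time $t$ and parametrize the $I$ curves with constant speed on $[0,1]$. Along a further subsequence, their lengths converge to numbers $L_i$, and the curves converge uniformly to closed $L_i$--Lipschitz curves $\gamma^i$. Then $\sigma(t)=\sum_iL_i\gamma^i_\#({\rm d}\alpha)$. Hence $\Gamma(t)={\rm supp}\,\sigma(t)$ is a union of at most $I$ closed Lipschitz curves, and
\begin{equation}\label{g0}
\sigma(t)\ge\Hm\res\Gamma(t),\qquad\sigma(t)\ge|\Grad\chi(t)| .
\end{equation}
In particular, $\sigma$ is singular with respect to the Lebesgue measure on $Q$.

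We may assume that
\begin{gather*}
\bK_n\to\bK=\bA\sigma,\qquad\omega_n=|\vJ_n|+|f_n|+|\partial_t\chi_n|\to\omega\quad\mbox{weakly-(*) in }\mathcal M(Q),\\
H_n=|\vm_n|+|\bG_n|+k_n\to H\quad\mbox{weakly in }L^1(Q).
\end{gather*}
The matrix $\bA$ is symmetric and non--negative, with trace one. The weak limits of the other quantities satisfy \eqref{bal} and are dominated by $H$ and $\omega$ respectively. For $t_0<t$ outside a null set, all $\phi\in C^1(\Omega)$, and all closed balls $B$,
\begin{equation}\label{g1}
\begin{split}
|\langle\En(t)-\En(t_0);\phi\rangle|&\le\max\{\|\phi\|_{L^\infty},\|\Grad\phi\|_{L^\infty}\}\ \omega\big([t_0,t]\times{\rm supp}\,\phi\big),\\
\|\chi(t)-\chi(t_0)\|_{L^1(B)}&\le\omega\big([t_0,t]\times B\big).
\end{split}
\end{equation}
Indeed, these inequalities hold for every $n$ and pass to the limit.

Consider the Borel set
\[
Z=\Big\{(t,x)\ \Big|\ \limsup_{r\to0}r^{-1}\sigma(t)(B_r(x))=\infty\Big\}.
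\]
Its time sections are $\Hm$--null. Off these sections, $\sigma(t)$ is absolutely continuous with respect to $\Hm$; see \cite[Theorem 2.56]{AFP}.

Given $z_0=(t_0,x_0)$, set $\bA_0=\bA(z_0)$ and
\[
C_{a,r}=\{|t-t_0|\le ar,\ |x-x_0|\le r\}.
\]
For fixed $a$, these cylinders are the balls of a norm, so the Besicovitch differentiation theorem applies to them \cite[Sections 2.8, 2.9]{Fe}. Thus $\sigma$--a.a.\ points $z_0$ are \emph{typical} in the following sense. There is $\Lambda=\Lambda(z_0)<\infty$ such that, for every $a\in\{1,\frac12,\frac13,\dots\}$, as $r\to0$,
\begin{equation}\label{g2}
\begin{gathered}
\frac{\sigma(C_{a,r})}{r^3}\to\infty,\qquad\frac{\omega(C_{a,r})}{\sigma(C_{a,r})}\to\Lambda,\qquad\frac{\sigma(C_{a,r}\cap Z)}{\sigma(C_{a,r})}\to1_Z(z_0),\\
\frac{H(C_{a,r})+|\bK-\bA_0\sigma|(C_{a,r})}{\sigma(C_{a,r})}\to0 .
\end{gathered}
\end{equation}

Given $a,r\le1$ and $c>0$, we rescale by
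\[
s=\frac{t-t_0}{ar},\qquad y=\frac{x-x_0}r .
\]
For a measure, a prime denotes its image under this map, divided by $c$. The function $\chi$ is rescaled by composition. The cylinder $C_{a,2r}$ becomes $\mathcal C=\{|s|\le2,\ |y|\le2\}$, and \eqref{bal} becomes
\begin{equation}\label{g3}
\kappa\,{\rm div}_y\bK'=a^{-1}\partial_s\vm'+{\rm div}_y\bG',\qquad\kappa\,\partial_s\sigma'=-\partial_sk'-a\,{\rm div}_y\vJ'+arf' .
\end{equation}
Define the error
\begin{equation}\label{g4}
\ep=|\bK'-\bA_0\sigma'|(\mathcal C)+a^{-1}H'(\mathcal C)+a\,\omega'(\mathcal C).
\end{equation}
Choose orthonormal coordinates in which $\ve_1$ is an eigenvector of $\bA_0$ with eigenvalue at least $\frac12$. By \eqref{g3}, both $\partial_s\sigma'$ and $\partial_{y_1}\sigma'$ then have the form ${\rm div}_{s,y}X+b$ in $\mathcal C$, where $X$ and $b$ have mass at most $C\ep$. The same statement holds for the $n$-th approximation, with $\bK_n$, $\sigma_n$, $H_n$, $\omega_n$ in \eqref{g4}. We shall let $r\to0$ first and $a\to0$ afterwards.

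\subsection{Rectifiability}

We claim that $\sigma(Z)=0$. Suppose, on the contrary, that some $z_0\in Z$ is typical.

For each $a$ there are arbitrarily small $r$ with
\[
\sigma(C_{a,r/2})\ge4^{-4}\sigma(C_{a,2r}).
\]
Otherwise $\sigma(C_{a,r})=O(r^4)$, contrary to \eqref{g2}. Put $a_j=1/j$. Choose such radii $r_j$ and normalize by $c_j=\sigma(C_{a_j,2r_j})$. By \eqref{g2}, if the $r_j$ are small enough, then $\ep_j\le(\Lambda+2)a_j$ and $\sigma(C_{a_j,2r_j}\setminus Z)\le a_jc_j$.

Lemma \ref{Lconst} applies to $\sigma_j'$. It gives $|N_j-c|(S)\to0$, and $c\ge4^{-4}$ by the choice of $r_j$. However, a compact subset of the rescaled set $Z$ projects onto a compact set whose time sections are Lebesgue null. By inner regularity, $N_j$ is therefore singular, apart from a part of mass at most $a_j$. This gives $|N_j-c|(S)\ge c-a_j$, a contradiction.

The claim and \eqref{g0} show that, for a.a.\ $t$,
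\[
\sigma(t)=\theta\Hm\res\Gamma(t),\qquad1\le\theta<\infty .
\]

\subsection{Integrality}

For a.a.\ $t_0$ and $\sigma(t_0)$--a.a.\ $x_0$, the point $z_0$ is typical. In suitable orthonormal coordinates, it also has the following properties as $r\to0$; see \cite[Theorems 2.56, 2.83, 3.59, 3.61]{AFP}.
\begin{itemize}
\item The measure $\sigma(t_0)$, rescaled in space and divided by $r$, tends to $\theta_0\Hm\res\{y_2=0\}$, where $\theta_0=\theta(z_0)$.
\item $\int_{B_r(x_0)}k(t_0)\dx=o(r)$.
\item $\chi(t_0,x_0+ry)\to\chi^\infty(y)$ in $L^1_{\rm loc}$. If $x_0\in\partial^*\{\chi(t_0)=1\}$, then $\chi^\infty$ is the indicator of one of the half--planes $\{\pm y_2>0\}$. Otherwise $\chi^\infty$ is constant.
\end{itemize}
Fix such a point, with $t_0$ admissible in \eqref{g1}. We now use the normalization $c=ar^2$.

\medskip
\noindent{\bf Step 1: the blow--up is a stationary line.}
Let $q(r)=\sigma(C_{a,r})/(ar^2)$. In \eqref{g1} take a cut--off function equal to one on $B_r(x_0)$, supported in $B_{2r}(x_0)$, with gradient at most $2/r$. Integrate over $|t-t_0|\le ar$ and use \eqref{g2}. For small $r$ we obtain
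\[
q(r)\le\frac2{\kappa r}\En(t_0)\big(B_{2r}(x_0)\big)+\frac{16(\Lambda+1)a}\kappa\,q(2r)\le9\theta_0+\frac12q(2r),
\]
provided $32(\Lambda+1)a\le\kappa$. Iteration gives $\limsup_{r\to0}q(r)\le18\theta_0$.

By \eqref{g2}, we can thus choose $a_j\to0$ and $r_j\to0$ such that $\sigma'_j(\mathcal C)$ is bounded and $\ep_j\to0$. For $\phi\in C^1_c(B_2)$ and a.a.\ $|s|\le2$, \eqref{g1} gives
\[
\frac1{r_j}\Big|\Big\langle\En(t_0+a_jr_js)-\En(t_0);\phi\Big(\frac{\cdot-x_0}{r_j}\Big)\Big\rangle\Big|\le C(\phi)\,a_j\,\omega_j'(\mathcal C)\to0 .
\]
In the same way, $\|\chi_j'(s)-\chi_j'(0)\|_{L^1(B_2)}\le a_j\omega'_j(\mathcal C)$. Since also $k_j'(\mathcal C)\to0$, we conclude that
\begin{equation}\label{g5}
\sigma_j'\to\lambda_\infty=\theta_0\D s\otimes\Hm\res\{y_2=0\}\ \mbox{ weakly-(*)},\qquad\chi_j'\to\chi^\infty\ \mbox{ in }L^1,
\end{equation}
in the interior of $\mathcal C$.

The first equation in \eqref{g3} now yields ${\rm div}_y(\bA_0\lambda_\infty)=0$, that is, $\bA_0\ve_2=0$. Hence $\bA_0=\ve_1\otimes\ve_1$. This proves $\bK=\bfxi\otimes\bfxi\,\sigma$.

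\medskip
\noindent{\bf Step 2: counting the sheets.}
For each $j$ choose a large index $n_j$. Let a double prime denote the $n_j$-th approximation, rescaled with $a_j$ and $r_j$. The masses of compact sets are upper semicontinuous under weak-(*) convergence of non--negative measures. So we can arrange that \eqref{g5} holds for $\sigma_j''$ and $\chi_j''$, that $\sigma_j''(\mathcal C)$ is bounded, and that
\[
(\bK_j'')_{22}(\mathcal C)+a_j^{-1}H_j''(\mathcal C)+a_j\,\omega''_j(\mathcal C)\to0 .
\]
For a unit vector, $|\bfxi\otimes\bfxi-\ve_1\otimes\ve_1|\le C|\xi_2|$. By the Cauchy--Schwarz inequality, the errors \eqref{g4} of these approximations tend to zero. Lemma \ref{Lconst} applied to $\sigma_j''$ gives
\[
|N_j-\theta_0|(S)\to0 .
\]

For $(s,y_1)\in S$, let $\mathcal N_j(s,y_1)$ be the number of parameters $\alpha$ at which the rescaled curve at time $s$ meets the segment $\{y_1\}\times[-\frac14,\frac14]$. Let $\mathcal N^*_j(s,y_1)$ be the corresponding number for $\frac14<|y_2|<1$. By the area formula, these functions are the projections of the respective parts of the length measure, weighted by $|\xi_1|$. Since $1-|\xi_1|\le\xi_2^2$,
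\[
|N_j-\mathcal N_j|(S)+\int_S\mathcal N_j^*\le(\bK_j'')_{22}(\mathcal C)+2\sigma_j''\big(S\times\{\tfrac14\le|y_2|\le1\}\big)\to0 .
\]
So the integer valued functions $\mathcal N_j$ converge to $\theta_0$ in $L^1(S)$. Therefore $\theta_0$ is an integer.

Finally, for a.a.\ $(s,y_1)$ with $\mathcal N_j^*=0$ and a.a.\ $y_2\in(\frac14,1)$, the remark after \eqref{w2} gives
\[
\chi_j''(s,y_1,y_2)-\chi_j''(s,y_1,-y_2)\equiv\mathcal N_j(s,y_1)\pmod 2 .
\]
In the limit, $\theta_0$ is odd if and only if $\chi^\infty$ is not constant. By \eqref{g0}, the reduced boundary lies in $\Gamma(t_0)$, so \eqref{d0} follows. This proves Theorem \ref{T2}. \qed

\section{Limit $\delta\to0$}\label{L}

Let $\delta_n\to0$, and index the solutions of Section \ref{B} by $n$. We extract subsequences without further comment. A bar denotes a weak limit in $L^1(Q)$.

\subsection{Momentum and interface}

By \eqref{Tr}--\eqref{E2},
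\begin{equation}\label{l1}
\delta_n(1+|\vu_n|)|\Grad\vr_n|\to0,\qquad\bW_n\to0\qquad\mbox{in }L^1(Q).
\end{equation}
The functions $\vr_n(t)$ and $\vm_n(t)$ are equi--integrable, uniformly in $t$. H\"older's inequality and the bounds on $\vr_n|\vu_n|^3$ and $\vr_n|\Div\vu_n|^2$ then show that $k_n$, $\bT_n$ and $\bG_n$ are equi--integrable in $Q$. From \eqref{b4}, \eqref{b8}, \eqref{b11} and the Arzel\`a--Ascoli theorem, we get
\begin{gather*}
\vr_n\to\vr,\quad\vm_n\to\vm\ \mbox{ in }C_{\rm weak}([0,T];L^1(\Omega)),\qquad\chi_n\to\chi\ \mbox{ in }C([0,T];L^1(\Omega)),\\
\vu_n\to\vu\ \mbox{ weakly in }L^2(0,T;W^{1,2}(\Omega)).
\end{gather*}
By \eqref{b11}, $\chi$ solves the transport equation with datum $\chi_0$.

We next show that
\begin{equation}\label{l2}
\int_Q\vr_n|\vu_n-\vu|^2\dx\dt\to0 .
\end{equation}
Let $[\,\cdot\,]_\ep$ be a symmetric mollifier in $x$. Splitting $\Omega$ according to whether $\vr_n\le R$ and using \eqref{Tr}, we get
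\[
\int_\Omega\vr_n|v-[v]_\ep|^2\dx\le C\Big(R\ep^2+\frac1{\log R}\Big)\|v\|^2_{W^{1,2}(\Omega)}.
\]
Put $\vv_n=\vu_n-\vu$. Up to an error that tends to zero with $\ep$, uniformly in $n$, the integral in \eqref{l2} therefore equals
\[
\int_Q\big(\vm_n-\vr_n[\vu]_\ep\big)\cdot[\vv_n]_\ep\dx\dt=\int_Q\big[\vm_n-\vr_n[\vu]_\ep\big]_\ep\cdot\vv_n\dx\dt .
\]
On the right, the first factor converges strongly in $L^2(Q)$ and the second converges weakly to zero. This proves \eqref{l2}.

By \eqref{Tr}, $\int_\Omega\vr_n|\vu|^4\dx$ is bounded in $n$ for a.a.\ $t$. Truncating $\vu(t)$, we see that the weak convergence of $\vr_n(t)$ persists after multiplication by $\vu(t)$ or by $\vu(t)\otimes\vu(t)$. Together with \eqref{l2}, this gives $\vm=\vr\vu$ and
\begin{equation}\label{l3}
\vr_n\vu_n\otimes\vu_n\to\vr\vu\otimes\vu\quad\mbox{weakly in }L^1(Q),\mbox{ and weakly in }L^1(\Omega)\mbox{ for a.a.\ }t .
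\end{equation}
For bounded Lipschitz $b$ we have $|b(z)-b(0)|\le C\sqrt z$. So \eqref{l2} also implies
\begin{equation}\label{l4}
\Ov{b(\vr)\vu}=\Ov{b(\vr)}\,\vu .
\end{equation}

By \eqref{l3}, Lemma \ref{Lloc} and Proposition \ref{Pvir}, all hypotheses of Theorem \ref{T2} are satisfied. We obtain $\Gamma$ and $\theta$ with the required properties, the convergence of $\sigma_n$ and $\bK_n$, and the bound $\sigma\in L^2(0,T;W^{-1,2})$. It remains to identify the pressure and the bulk viscous stress.

\subsection{Effective viscous flux}

\begin{Lemma}\label{Ldc}
Let $\bfpsi_n$ be bounded in $W^{1,\infty}(Q;R^2)$ and converge uniformly to $\bfpsi$. Then $\bT_n:\Grad\bfpsi_n\to\Ov\bT:\Grad\bfpsi$ weakly in $L^1(Q)$.
\end{Lemma}

\begin{proof}
We may assume that $\bfpsi=0$. Let $Y$ be a weak limit point of $\bT_n:\Grad\bfpsi_n$, and let $\phi\in C_c^\infty(Q)$. In this proof, constants may depend on the Lipschitz bound for $\bfpsi_n$.

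Test \eqref{b8} with $\phi\bfpsi_n$. The terms with a derivative on $\phi$ vanish in the limit, and so do those in \eqref{l1}. By \eqref{b2}, the capillary term is at most $C\int|\phi|\D\sigma_n+o(1)$ in modulus. The inertial term is
\[
\int_Q\phi\,\vr_n\vu_n\cdot\big(\partial_t\bfpsi_n+(\vu_n\cdot\Grad)\bfpsi_n\big)\dx\dt .
\]
Replace the first factor $\vu_n$ by a smooth field $\vv$. By \eqref{Tr} and \eqref{l2}, the error is at most $C(\phi)\|\vu-\vv\|_{L^2(0,T;W^{1,2})}+o(1)$. The resulting integral tends to zero, as we see by testing \eqref{b4} with $\phi\,\vv\cdot\bfpsi_n$. Letting $\vv\to\vu$, we find that the inertial term tends to zero.

Hence $|\int_Q\phi Y\dx\dt|\le C\int_Q|\phi|\D\sigma$ for all $\phi$. Since $\sigma$ is singular, $Y=0$.
\end{proof}

Let $\nu=\nu_{t,x}$ be the Young measure generated by $\vr_n$. It satisfies $\langle\nu;z\rangle=\vr$ and $\langle\nu;\Phi\rangle\in L^1(Q)$. We may assume that $(\vr_n,\Div\vu_n)$ also generates a Young measure, so that the weak limits in \eqref{l5} and \eqref{l8} below exist. Put
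\[
q_n=\eta(\chi_n,\vr_n)\Div\vu_n-p(\chi_n,\vr_n),\qquad F_n=\mu(\chi_n)\Div\vu_n+q_n .
\]
Then $\bT_n=2\mu(\chi_n)\Dz\vu_n+q_n\bI$, and $q_n/\sqrt{1+\vr_n}$ is bounded in $L^2(Q)$.

\begin{Proposition}\label{Pflux}
For every bounded continuous function $b$ on $[0,\infty)$,
\begin{equation}\label{l5}
\Ov{F\,b(\vr)}=\Ov F\ \Ov{b(\vr)}\quad\mbox{a.e.\ in }Q .
\end{equation}
\end{Proposition}

\begin{proof}
By equi--integrability it suffices to take $b\in C_c^\infty[0,\infty)$. Let $b_n(t)$ be the spatial mean of $b(\vr_n)$, and set
\[
\bfphi_n=\Grad\Delta_x^{-1}\big(b(\vr_n)-b_n\big).
\]
From \eqref{b4},
\begin{equation}\label{l6}
\partial_tb(\vr_n)+\Div\big(b(\vr_n)\vu_n-\delta_n\Grad b(\vr_n)\big)=\big(b(\vr_n)-\vr_nb'(\vr_n)\big)\Div\vu_n-\delta_nb''(\vr_n)|\Grad\vr_n|^2 .
\end{equation}
The flux is bounded in $L^2(Q)$, and the right--hand side is bounded in $L^1(Q)$. Hence $\partial_t\bfphi_n$ is bounded in $L^1(Q)$, and $b_n$ converges a.e. The Calder\'on--Zygmund bound $\|\Grad\bfphi_n\|_{L^r}\le Cr$, $r\ge2$, gives
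\[
\int_Qe^{c|\Grad\bfphi_n|}\dx\dt\le C
\]
for some $c>0$. In particular, $\bfphi_n$ is bounded and converges to some $\bfphi$ in $L^2(Q)$.

\medskip
\noindent{\bf Step 1: truncation.}
Let $\lambda\ge1$ and $L=e^{c\lambda}$. Extend $\bfphi_n$ periodically in time by reflection, and introduce the variable $t'=Lt$. Let $\mathfrak M$ be the Hardy--Littlewood maximal operator in $(t',x)$, and define
\[
\mathcal B_n=\big\{\mathfrak M|\Grad\bfphi_n|>\lambda\big\}\cup\big\{\mathfrak M|\partial_t\bfphi_n|>L\lambda\big\}\subset Q.
\]
By Jensen's inequality, $e^{c\mathfrak M|\Grad\bfphi_n|}\le\mathfrak M(e^{c|\Grad\bfphi_n|})$. The weak type $(1,1)$ estimate, whose constant does not depend on $L$, thus gives $|\mathcal B_n|\le Ce^{-c\lambda}$.

Outside $\mathcal B_n$ and a null set, $\bfphi_n$ is $C\lambda$--Lipschitz in $(t',x)$. Let $\bfpsi_n$ be a bounded Lipschitz extension. Then
\[
|\Grad\bfpsi_n|\le C\lambda,\qquad|\partial_t\bfpsi_n|\le CL\lambda,\qquad\Grad\bfpsi_n=\Grad\bfphi_n\ \mbox{ a.e.\ outside }\mathcal B_n .
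\]
For fixed $\lambda$, a subsequence of $\bfpsi_n$ converges uniformly to some $\bfpsi^\lambda$, and Lemma \ref{Ldc} applies.

\medskip
\noindent{\bf Step 2: the truncation error.}
We have
\[
\|\Grad(\bfphi_n-\bfpsi_n)\|_{L^2(Q)}\le C|\mathcal B_n|^{1/4}+C\lambda|\mathcal B_n|^{1/2}.
\]
This tends to zero as $\lambda\to\infty$, uniformly in $n$. In particular, $\Grad\bfpsi^\lambda\to\Grad\bfphi$ in $L^2(Q)$.

The term $q_n$ is multiplied only by $\Div(\bfphi_n-\bfpsi_n)$, which is bounded by $C\lambda$. Therefore
\[
\int_Q\big|\bT_n:\Grad(\bfphi_n-\bfpsi_n)\big|\dx\dt\le C\|\Grad(\bfphi_n-\bfpsi_n)\|_{L^2(Q)}+C\Big(\lambda^2\int_{\mathcal B_n}(1+\vr_n)\dx\dt\Big)^{1/2}.
\]
Split $\mathcal B_n$ at the density $R=e^{c\lambda/2}$. As $\lambda^2z\le C\Phi(z)$ for $z\ge R$,
\[
\limsup_{n\to\infty}\lambda^2\int_{\mathcal B_n}(1+\vr_n)\dx\dt\le C\lambda^2e^{-c\lambda/2}+C\int_Q\big\langle\nu;\Phi(z)1_{z\ge R}\big\rangle\dx\dt .
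\]
The right--hand side tends to zero as $\lambda\to\infty$.

The sequence $\bT_n:\Grad\bfphi_n$ is equi--integrable, since $\Div\bfphi_n$ is bounded. By Lemma \ref{Ldc} and the last estimates, $\Ov\bT:\Grad\bfpsi^\lambda$ tends in $L^1(Q)$ to its weak limit. Hence
\begin{equation}\label{l7}
\Ov{\bT:\Grad\bfphi}=\Ov\bT:\Grad\bfphi\quad\mbox{a.e.\ in }Q .
\end{equation}

\medskip
\noindent{\bf Step 3: conclusion.}
Since $\Grad\bfphi_n$ is symmetric,
\[
\bT_n:\Grad\bfphi_n=F_n\big(b(\vr_n)-b_n\big)+2\mu(\chi_n)\,\Div\big((\bfphi_n\cdot\Grad)\vu_n-\bfphi_n\Div\vu_n\big).
\]
The same formula holds for $\Ov\bT:\Grad\bfphi$ in terms of the limits. The last divergence is a bilinear expression in $\Grad\vu_n$ and $\Grad\bfphi_n$, so it is bounded in $L^{3/2}(Q)$. It converges weakly to the corresponding expression in $\vu$ and $\bfphi$, because $\bfphi_n$ converges strongly. Finally, $\mu(\chi_n)$ and $b_n$ converge boundedly a.e. Thus \eqref{l7} reduces to \eqref{l5}.
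\end{proof}

By \eqref{H1}, $\mu_i+\eta_i(z)\ge c(1+z)$ for some $c>0$, and $p_i/(\mu_i+\eta_i)$ is bounded. Apply \eqref{l5} to $b/(\mu_i+\eta_i)$ and use the strong convergence of $\chi_n$. For bounded continuous $b$, we obtain
\begin{equation}\label{l8}
\Ov{b(\vr)\Div\vu}=\langle\nu;b\,h\rangle,\qquad h(z)=\frac{\Ov F+p(\chi,z)}{\mu(\chi)+\eta(\chi,z)} .
\end{equation}
In particular, $\Div\vu=\langle\nu;h\rangle$. Writing
\[
h(z)-h(\vr)=\frac{p(\chi,z)-p(\chi,\vr)+h(z)\big(\eta(\chi,\vr)-\eta(\chi,z)\big)}{\mu(\chi)+\eta(\chi,\vr)},
\]
we see that
\begin{equation}\label{l9}
|h(z)|\le C(1+|\Ov F|),\qquad|h(z)-h(\vr)|\le C(1+|\Ov F|)\frac{|z-\vr|}{1+\vr}.
\end{equation}

\subsection{Strong convergence of the density}\label{SCD}

To include the initial data in the equations, we extend $\chi$, $\vr$ and their approximations to $-1<t<0$ by their initial values. The velocities and all source terms are extended by zero. By \eqref{data}, $\nu$ is a Dirac mass for $t<0$. For bounded $v$, write
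\[
D_tv=\partial_tv+\Div(v\vu)-v\,\Div\vu .
\]

We use the DiPerna--Lions chain rule \cite{DL} in the following form. Let $v=(v^1,v^2)$ be bounded, with $D_tv^i=g^i+\lambda^i$, where $g^i\in L^1$ and the $\lambda^i$ are Radon measures. Then, for $\Psi\in C^1$,
\begin{equation}\label{DL}
D_t\Psi(v)=\sum_i\partial_i\Psi(v)g^i+\sum_i\tilde\lambda^i,\qquad|\tilde\lambda^i|\le\sup|\partial_i\Psi|\,|\lambda^i| .
\end{equation}
Moreover, $\tilde\lambda^i\le0$ if $\lambda^i\le0$ and $\partial_i\Psi\ge0$. The supremum and the sign condition refer to the convex hull of the range of $v$. To prove this, mollify in $x$ and then, on a much smaller scale, in $t$. The commutators tend to zero in $L^1_{\rm loc}$ by \cite[Lemma II.1]{DL}, since $\vu\in L^2(0,T;W^{1,2})$. The classical chain rule then gives \eqref{DL} in the limit.

\medskip
\noindent{\bf Step 1: renormalization.}
Let $T_R(z)=RT_1(z/R)$, where $T_1$ is smooth and concave, $T_1(z)=z$ on $[0,1]$, and $T_1=2$ on $[3,\infty)$. Consider \eqref{l6} with $b=T_R$ and $R\ge2$.

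Since $0\le T_R-zT_R'\le z1_{z>R}$, the first term on the right has $L^1$ norm at most $C/\log R$, by \eqref{Tr} and \eqref{E1}. The second term is non--negative. Integrating the equation over $Q$ and using conservation of mass, we bound its integral by
\[
\int_\Omega\big(\vr_{0,\delta_n}-T_R(\vr_{0,\delta_n})\big)\dx+\frac C{\log R}\le\frac C{\log R}.
\]
In view of \eqref{l4}, the function $\vr_R=\Ov{T_R(\vr)}$ satisfies
\begin{equation}\label{l10}
D_t\vr_R=-\vr_R\Div\vu+f_R,\qquad\|f_R\|_{\mathcal M}\le\frac C{\log R},
\end{equation}
and $\vr_R\nearrow\vr$ as $R\to\infty$. Apply \eqref{DL} to $(\chi,\vr_R)$ and let $R\to\infty$. This proves \eqref{d1} whenever $b_i(z)$ and $(1+z)b_i'(z)$ are bounded.

\medskip
\noindent{\bf Step 2: the defect.}
Let $\beta(z)=1/(1+z)$ and $\ell=\beta-z\beta'=2\beta-\beta^2$. Define
\[
\mathcal D=\langle\nu;\beta\rangle-\beta(\vr)=\langle\nu;d\rangle\in[0,1],
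\]
where
\[
d(z)=\beta(z)-\beta(\vr)-\beta'(\vr)(z-\vr)=\frac{(z-\vr)^2}{(1+z)(1+\vr)^2}.
\]
Since $\beta$ is convex, the last term of \eqref{l6} with $b=\beta$ is non--positive. We pass to the limit using \eqref{l4} and \eqref{l8}, and subtract the equation for $\beta(\vr)$ from Step 1. The result is
\[
\begin{split}
\partial_t\mathcal D+\Div(\mathcal D\vu)&\le\langle\nu;\ell h\rangle-\ell(\vr)\langle\nu;h\rangle\\
&=\big\langle\nu;(\ell-\ell(\vr))(h-h(\vr))\big\rangle+h(\vr)\big\langle\nu;\ell-\ell(\vr)\big\rangle .
\end{split}
\]
We have
\[
|\ell(z)-\ell(\vr)|\le2|\beta(z)-\beta(\vr)|=\frac{2|z-\vr|}{(1+z)(1+\vr)}.
\]
By \eqref{l9}, the first term on the right is therefore at most $C(1+|\Ov F|)\mathcal D$. For the second term,
\[
\big\langle\nu;\ell-\ell(\vr)\big\rangle=\big(2-2\beta(\vr)\big)\mathcal D-\big\langle\nu;(\beta-\beta(\vr))^2\big\rangle,\qquad(\beta(z)-\beta(\vr))^2\le d(z),
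\]
so it obeys the same bound. Consequently,
\begin{equation}\label{l11}
D_t\mathcal D\le A\mathcal D,\qquad A=C(1+|\Ov F|)+|\Div\vu|\in L^1(Q),
\end{equation}
with $\mathcal D=A=0$ for $t<0$.

\medskip
\noindent{\bf Step 3: the defect vanishes.}
Apply \eqref{DL} to $\Psi=\vr_R\log(1+\mathcal D/\ep)$. By \eqref{l10} and \eqref{l11},
\[
\partial_t\Psi+\Div(\Psi\vu)\le2RA+\log(1+1/\ep)\,|f_R| .
\]
As $\Psi=0$ for $t<0$, integration gives
\[
\int_Q\vr_R\log\Big(1+\frac{\mathcal D}\ep\Big)\dx\dt\le CR+\frac C{\log R}\log\Big(1+\frac1\ep\Big).
\]
Divide by $\log(1+1/\ep)$ and let $\ep\to0$. We obtain $\int_{\{\mathcal D>0\}}\vr_R\dx\dt\le C/\log R$. Letting $R\to\infty$ shows that $\mathcal D=0$ a.e.\ on $\{\vr>0\}$. There $\nu$ is a Dirac mass, because $d(z)>0$ for $z\ne\vr$. On $\{\vr=0\}$ we have $\nu=\delta_0$. Therefore
\begin{equation}\label{l12}
\vr_n\to\vr\quad\mbox{in }L^1(Q).
\end{equation}

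\subsection{Proof of Theorem \ref{T1}}

By \eqref{l12}, $\sqrt{1+\vr_n}$ converges strongly in $L^2(Q)$. Hence
\[
\sqrt{1+\vr_n}\,\Div\vu_n\to\sqrt{1+\vr}\,\Div\vu\quad\mbox{weakly in }L^2(Q).
\]
The quotients of $\eta(\chi_n,\vr_n)$ and $p(\chi_n,\vr_n)$ by $\sqrt{1+\vr_n}$ also converge strongly in $L^2(Q)$. It follows that $\bT_n$ and $p(\chi_n,\vr_n)\Div\vu_n$ converge weakly in $L^1(Q)$ to the same expressions in $(\chi,\vr,\vu)$. Together with \eqref{l1}, \eqref{l3} and Theorem \ref{T2}, this allows us to pass to the limit in \eqref{b8}, which gives \eqref{d2}.

We now know that $\vr\,\Div\vu\in L^1(Q)$. If the $b_i$ have bounded derivatives, we apply Step 1 of Section \ref{SCD} to $b_i\circ T_R$ and let $R\to\infty$. Dominated convergence gives \eqref{d1} in full generality.

Next, let $\zeta_j\in C_c(0,\infty)$ satisfy $0\le\zeta_j\nearrow1$. In \eqref{d1} take $\varphi=1$ and $b_i(z)=z\int_1^z\zeta_j(y)p_i(y)y^{-2}\D y$. These functions are dominated by $Cz|\log z|$, and $zb_i'-b_i=\zeta_jp_i$. In the limit $j\to\infty$,
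\begin{equation}\label{l13}
\Big[\int_\Omega P(\chi,\vr)\dx\Big]_{t=0}^{t=\tau}=-\int_0^\tau\!\!\int_\Omega p(\chi,\vr)\Div\vu\dx\dt\quad\mbox{for a.a.\ }\tau .
\end{equation}

Finally, we pass to the limit in \eqref{b9}. The kinetic energy and the length converge for a.a.\ $\tau$, by \eqref{l3} and Theorem \ref{T2}, and at $t=0$ by \eqref{data}. The dissipation is the sum of the squared $L^2$ norms of $\sqrt{2\mu(\chi_n)}\,\Dz\vu_n$ and $\sqrt{\eta(\chi_n,\vr_n)}\,\Div\vu_n$. Both converge weakly to their natural limits, so the dissipation is lower semicontinuous. Adding \eqref{l13} yields \eqref{d3}.

The remaining regularity properties follow from \eqref{E1} and Proposition \ref{Pvir} by lower semicontinuity. This proves Theorem \ref{T1}. \qed

\end{document}
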